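# Time-Splitting Spectral Solution of the Gross–Pitaevskii Equation beyond Caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-splitting spectral method for the one-dimensional defocusing Gross–Pitaevskii equation (GPE) without confinement, in the semiclassical regime and for arbitrary times. First we show that the wave function depends on its initial data with Lipschitz constant $O(\varepsilon^{-1-\delta})$ for every $\delta>0$, before and after caustics. The exponent $1$ is optimal and replaces the factor $e^{Ct/\varepsilon}$ of the standard theory. Then we estimate the error of the fully discrete, unfiltered method. A splitting of order $p$ computes the wave function and the density in the maximum norm with mesh size $h=\varepsilon^{1+\delta}$ and time step $k=\varepsilon^{1+2/p+\delta}$, for every small $\delta>0$. Vacuum and arbitrary oscillations of wavelength $\varepsilon$ are allowed in the data.

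## 1. Introduction

A Bose–Einstein condensate with strong repulsive interactions is described by the GPE with a small semiclassical parameter $\varepsilon$. Its density and velocity first follow the compressible Euler equations. In general this flow breaks down in finite time, and oscillations of wavelength $O(\varepsilon)$ appear in the density itself [10]. Bao, Jaksch and Markowich [1] solved the GPE by a time-splitting spectral method (TSSP). From numerical tests they inferred the meshing strategy $h=O(\varepsilon)$, $k=O(\varepsilon)$ for the defocusing case (see also [2]).

Several rigorous results have followed. Lubich [3] and Thalhammer [4] proved convergence for fixed $\varepsilon$. Their stability arguments give a factor at least $e^{Ct/\varepsilon}$ in the semiclassical scaling. Carles [5] obtained uniform estimates for weak or smoothing nonlinearities, and Carles and Gallo [6] treated local nonlinearities with analytic data. These results, like the asymptotic-preserving scheme of [7], are restricted to times before caustics.

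For long times the closest work is that of Feng and Wu [8]. Using Birkhoff coordinates on a fixed circle, they show that the linearized flow grows at most linearly and the leading Strang error at most quadratically. Their constants depend on the solution, whose mass tends to infinity in the semiclassical limit after rescaling. Kotani et al. [9] construct the flow for bounded data, with Lipschitz constants that are not explicit. We know of no earlier error bound for the nonlinear wave function that is polynomial in $1/\varepsilon$ after caustics.

In this paper we prove such a bound for the one-dimensional periodic problem without a trap. The main step is a stability estimate which is almost linear in time and does not depend on the total mass. We write the linearized flow as a contour integral of squared eigenfunctions, an idea due to Kaup [11] (see also [12]). The integrand can be exponentially large. We remove the large part by following, for each spectral parameter, a curve along which the transfer matrix is controlled. We also use the classical trace formula method [13] and an iteration from adiabatic theory [15].

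Section 2 contains the stability estimate and Section 3 the error estimate. Meshing strategies and limitations are discussed in Section 4, and Section 5 is a summary.

## 2. Gross–Pitaevskii equation

We consider smooth periodic solutions of
$$
i\varepsilon\psi_t=-\frac{\varepsilon^2}{2}\psi_{xx}+\kappa|\psi|^2\psi,\qquad a<x<b,\quad 0\le t\le T, \tag{2.1}
$$
where $\kappa>0$ is fixed and $0<\varepsilon\le1\le b-a$. Put
$$
\|\psi\|_{N,\varepsilon}=\max_{j\le N}\|(\varepsilon\partial_x)^j\psi\|_\infty,\qquad R=\frac{b-a+T}{\varepsilon}.
$$
Periodic WKB data $A^0e^{iS^0/\varepsilon}$ are bounded in all these norms, uniformly in $\varepsilon$.

**Theorem 2.1.** *For every $\delta>0$ there is an $N$ with the following property. Any two solutions with $\|\psi(0)\|_{N,\varepsilon},\|\psi'(0)\|_{N,\varepsilon}\le B$ satisfy*
$$
\|\psi(t)-\psi'(t)\|_\infty\le C(\delta,B,\kappa)\,R^\delta\Big(1+\frac t\varepsilon\Big)\|\psi(0)-\psi'(0)\|_{N,\varepsilon},\qquad 0\le t\le T.
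$$

### 2.1 Rescaled GPE

The substitution $\psi=\kappa^{-1/2}q(x/\varepsilon,t/2\varepsilon)$ gives
$$
iq_t=-q_{xx}+2|q|^2q, \tag{2.2}
$$
with period $\ell\in[1,R]$ and times in $[0,R]$. Denote the flow by $\Phi_t$. It is invariant under
$$
q\mapsto\Lambda^{-1}q(x/\Lambda,t/\Lambda^2). \tag{2.3}
$$
We shall prove Theorem 2.1 in the following form. For $0<\delta\le\frac12$, $B\ge1$ and $\|u\|_{C^N},\|u'\|_{C^N}\le B$,
$$
\|\Phi_tu-\Phi_tu'\|_\infty\le C_\delta B^3R^\delta(1+t)\|u-u'\|_{C^N}. \tag{2.4}
$$

Sobolev norms are taken over one period, and $\|\cdot\|$ denotes the $L^2$ norm or a matrix norm. The Sobolev, Gagliardo–Nirenberg and Moser inequalities hold uniformly in $\ell\ge1$. Constants implied by $\lesssim$ never depend on $\ell$, $R$, the time or the grid.

### 2.2 Weyl solutions

Equation (2.2) is the compatibility condition of $\phi_x=U\phi$, $\phi_t=V\phi$ (see [14]), where $\sigma_3=\mathrm{diag}(1,-1)$ and
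$$
Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad U=-i\lambda\sigma_3+Q,\qquad V=-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2).
$$
For $\lambda=\mu+is$ one computes
$$
\partial_x(\phi^*\sigma_3\phi)=2s|\phi|^2,\qquad \partial_t(\phi^*\sigma_3\phi)=2s\,\phi^*(4\mu+2i\sigma_3Q)\phi. \tag{2.5}
$$
For $s\ne0$, Floquet theory gives solutions $\phi_\pm$ that decay exponentially as $x\to\pm\infty$. The decay persists in time because $V$ is bounded in $x$. For $s>0$ define
$$
J_-=\phi_-^*\sigma_3\phi_-=2s\int_{-\infty}^x|\phi_-|^2,\qquad J_+=-\phi_+^*\sigma_3\phi_+=2s\int_x^\infty|\phi_+|^2 .
$$
If $|q|\le1$, then $|\partial_x|\phi|^2|\le2(1+s)|\phi|^2$, and hence
$$
\frac{s}{1+s}|\phi_\pm|^2\le J_\pm\le|\phi_\pm|^2. \tag{2.6}
$$

By (2.5), the two Weyl solutions are proportional to the columns of
$$
Z=\begin{pmatrix}1&\tilde r\\ r&1\end{pmatrix},\qquad |r|<1,\qquad \tilde r(\lambda)=\overline{r(\bar\lambda)},\qquad r_x=2i\lambda r+\bar q-qr^2 .
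$$
The first column belongs to $\phi_-$ if $s>0$ and to $\phi_+$ if $s<0$.

Assume $|q|\le1$. We call $g(x,\lambda)$ *regular* if, for $|s|\ge2$, it has an asymptotic expansion in powers of $1/\lambda$ that is uniform in $x$, can be differentiated in $x$, and has the same coefficients in both half-planes.

A bounded solution of $g_x=(\pm2i\lambda+a_1)g+a_2$ with $|a_1|\le2\le|s|$ satisfies $\|g\|_\infty\le\|a_2\|_\infty/|s|$. Applying this to the differentiated Riccati equation bounds all $x$-derivatives of $r$ uniformly in $\lambda$. Iterating $r=(r_x-\bar q+qr^2)/2i\lambda$ then shows that $r\sim\sum_{j\ge1}r_j\lambda^{-j}$ is regular, with
$$
r_1=\frac i2\bar q,\qquad 2i\,r_{j+1}=\partial_xr_j+q\sum_{l=1}^{j-1}r_lr_{j-l}. \tag{2.7}
$$
In the same way, the bounded solution $g$ above is regular if $a_1$ and $a_2$ are. Each remainder is controlled by finitely many derivatives of the coefficients.

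### 2.3 Bounds for all times

**Lemma 2.1.** *For all $j$ and $\alpha>0$ there is an $N$ such that $\|u\|_{C^N}\le1$ implies $\|\Phi_tu\|_{C^j}\lesssim\ell^\alpha$ for all $t$.*

*Proof.* Half the trace of the monodromy matrix, $\Delta(\lambda)$, does not depend on $t$. We first estimate the set of gaps $\mathcal O=\{\lambda\in\mathbb R:|\Delta|>1\}$ at $t=0$.

For large real $\lambda$, form $Z$ from the truncated series $r=\sum_{l\le n}r_l\lambda^{-l}$ and $\tilde r=\bar r$. The substitution $\phi=Z\xi$ gives
$$
\xi_x=\big(\mathrm{diag}(\omega,\bar\omega)+O(\lambda^{-n})\big)\xi,\qquad \omega=-i\lambda+qr,
$$
and $\operatorname{Re}\omega=-\frac12\partial_x\log(1-|r|^2)+O(\lambda^{-n})$. Therefore, if $\ell|\lambda|^{-n}\le1$,
$$
\Delta=\cos\Theta+O(\ell|\lambda|^{-n}),\qquad \Theta=\ell\lambda-\operatorname{Im}\int_0^\ell qr\,dx,\qquad \frac\ell2\le\Theta'\le2\ell .
$$
So $\mathcal O\cap[\lambda,\lambda+1]$ has measure $\lesssim(\ell|\lambda|^{-n})^{1/2}$. With $\Lambda=\ell^{\alpha/(j+1)}$ and $n$ large,
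$$
\int_{\mathcal O}|\nu|^l\,d\nu\lesssim\Lambda^{l+1},\qquad 0\le l\le j. \tag{2.8}
$$

Now fix $(x,t)$ and $|\zeta|=1$, and use the exact functions $r,\tilde r$. The function
$$
\mathfrak h(\lambda)=\frac12\Big(\frac{1+\zeta r}{1-\zeta r}+\frac{1+\bar\zeta\tilde r}{1-\bar\zeta\tilde r}\Big)
$$
has positive real part in the upper half-plane and tends to $1$ at $i\infty$. At real points with $|\Delta|<1$, the two Floquet solutions are exchanged by $(\phi_1,\phi_2)\mapsto(\bar\phi_2,\bar\phi_1)$. There $\tilde r=\bar r$ and $\mathfrak h>0$. Consequently
$$
\log\mathfrak h(\lambda)=\frac1\pi\int_{\mathcal O}\frac{\arg\mathfrak h(\nu+i0)}{\nu-\lambda}\,d\nu,\qquad|\arg\mathfrak h|\le\frac\pi2 .
$$

Expand both sides at $i\infty$. On the left, the coefficient of $\lambda^{-l-1}$ is $2\operatorname{Re}(\zeta r_{l+1})$ plus a polynomial in $r_1,\dots,r_l$ and their conjugates. This polynomial has weight $l+1$ when $r_n$ is given weight $n$. By (2.8) and induction, $|r_{l+1}|\lesssim\Lambda^{l+1}$. A second induction, using (2.7), gives $|\partial_x^lq|\lesssim\Lambda^{l+1}\le\ell^\alpha$. ∎

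### 2.4 The transfer matrix

Fix $(x,t)$ and assume $|q|\le1$ up to time $t$. Let $\mathcal T(z,y)$ be the transfer matrix of the Lax pair from $(y,0)$ to $(x,t)$ at spectral parameter $z$. It is entire in $z$ and has determinant one.

For $\lambda=\mu+is$ with $0<s\le1$, let $\gamma(\lambda)=|1-r\tilde r|^{-1}$ at $(x,t)$. Normalize $F=(\phi_-,\phi_+)$ so that $\det F=1$ and the columns of $F(x,t)$ are those of $Z$ times constants of equal modulus. Then
$$
\tfrac12\le\gamma\le|\phi_\pm(x,t)|^2\le2\gamma,\qquad J_\pm(x,t)\le2 .
$$
The Hermitian matrix $\Gamma=F^*\sigma_3F$ has diagonal $(J_-,-J_+)$ and determinant $-1$. Hence $J_+J_-\le1$ everywhere.

**Lemma 2.2.** *There is a point $y_\lambda$ with $|y_\lambda-x|\le(4|\mu|+2)t$ such that $\|\Gamma^{\pm1}(y_\lambda,0)\|\le3$ and, for $|z-\lambda|\le10s$,*
$$
\mathcal T(z,y_\lambda)=F(x,t)\,\mathcal C(z)\,F(y_\lambda,0)^{-1},\qquad\|\mathcal C(z)\|\le e^{cst}.
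$$
*Here $c$ is an absolute constant, and $\|F\|^2\lesssim1/s$ at both points.*

*Proof.* Let $X(\cdot)$ solve
$$
X'=-4\mu-2\,\frac{\operatorname{tr}(F^*i\sigma_3QF)}{\operatorname{tr}(F^*F)},\qquad X(t)=x,
$$
and put $y_\lambda=X(0)$. The Hermitian matrix $\mathcal B=X'+4\mu+2i\sigma_3Q$ satisfies $\operatorname{tr}(F^*\mathcal BF)=0$. Moreover $|X'+4\mu|\le2|q|$, so $-4\le\det\mathcal B\le0$. Thus $F^*\mathcal BF$ is Hermitian and traceless with determinant in $[-4,0]$. It follows that
$$
\|F^*\mathcal BF\|\le2,
$$
however large $F$ may be.

By (2.5), $\operatorname{tr}\Gamma$ is constant along the curve, so $|\operatorname{tr}\Gamma|\le2$. Since $\det\Gamma=-1$, we get $\|\Gamma^{\pm1}\|\le3$. Then (2.6) gives $\|F\|^2\lesssim1/s$ along the curve.

The Lax pair on the curve has generator $\mathcal A=V+X'U$, and
$$
\mathcal A(z)-\mathcal A(\lambda)=-i(z-\lambda)\sigma_3\big[\mathcal B+2(z+\lambda-2\mu)\big].
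$$
Write the solution at parameter $z$ as $F\mathcal C$ and use $F^{-1}\sigma_3=\Gamma^{-1}F^*$. This gives
$$
\mathcal C'=-i(z-\lambda)\,\Gamma^{-1}\big[F^*\mathcal BF+2(z+\lambda-2\mu)F^*F\big]\mathcal C .
$$
The coefficient is $O(s)$, and Gronwall's inequality finishes the proof. ∎

Put $\varpi(\lambda,y)=(|\phi_+||\phi_-|)(x,t)\,(|\phi_+||\phi_-|)(y,0)$. Below, $\int_{y_1}^{y_2}$ denotes the integral over the interval between $y_1$ and $y_2$.

**Lemma 2.3.**

*(i) If $s/2\le\operatorname{Im}\lambda_j\le s$ and $|\lambda-\lambda_j|\le3\operatorname{Im}\lambda_j$ for $j=1,2$, then*
$$
\int_{y_{\lambda_1}}^{y_{\lambda_2}}\varpi(\lambda,y)\,dy\lesssim\gamma(\lambda)\Big(t+\frac{\log(4/s)}s\Big).
$$

*(ii) If $\operatorname{Im}\lambda_j=\eta\le1/(1+t)$, $|\operatorname{Im}w|\le\eta$ and $|w-\lambda_j|\le3\eta$ for $j=1,2$, then*
$$
\int_{y_{\lambda_1}}^{y_{\lambda_2}}\|\mathcal T(w,y)\|^2dy\lesssim\frac{\gamma(\lambda_1)+\gamma(\lambda_2)}\eta .
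$$

*(iii) We have $|\nabla\log\gamma|\lesssim1/s$, and $\int_I\gamma(\mu+is)\,d\mu\lesssim\log(4/s)$ for every unit interval $I$.*

*Proof.* (i) Since $J_+J_-\le1$,
$$
\partial_y\log\frac{J_-}{J_+}=2s\Big(\frac{|\phi_-|^2}{J_-}+\frac{|\phi_+|^2}{J_+}\Big)\ge4s|\phi_+||\phi_-| .
$$
At the two endpoints, Lemma 2.2 gives $\|\mathcal T(\lambda,y)^{\pm1}\|\lesssim s^{-1}e^{cst}$. Together with (2.6), this gives $|\log J_\pm|\lesssim st+\log(4/s)$ there. Integration proves (i).

(ii) We have
$$
\partial_y[\mathcal T(z)\sigma_3\mathcal T(w)^*]=i(z-\bar w)\mathcal T(z)\mathcal T(w)^* .
$$
At $y_{\lambda_j}$ the bracket equals $F(x,t)\mathcal C(z)\Gamma^{-1}\mathcal C(w)^*F(x,t)^*$. This is $O(\gamma(\lambda_j))$ for $|z-\bar w|=3\eta$. So on that circle the entire function $z\mapsto\int\mathcal T(z)\mathcal T(w)^*dy$ obeys the stated bound. The circle encloses $w$, and the maximum principle applies.

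(iii) The function $g=(1-r\tilde r)^{-1}$ is analytic with positive real part. Thus $\operatorname{Im}\log g$ is bounded, which gives the gradient estimate. By (2.6), $g$ is bounded on $s=1$. Hence its Herglotz measure satisfies $\int(1+(\nu-\mu_0)^2)^{-1}d\rho(\nu)\lesssim1$ for every $\mu_0$. Integrating the Herglotz representation of $g(\mu+is)-g(\mu_0+i)$ over $I\ni\mu_0$ gives the logarithm. ∎

### 2.5 The linearized equation

Let $S(t,t')$ be the real-linear propagator of
$$
iv_t=-v_{xx}+4|q|^2v+2q^2\bar v. \tag{2.9}
$$
Suppose that a traceless matrix $Y$ satisfies $Y_x=[U,Y]$ and $Y_t=[V,Y]$. Direct substitution gives
$$
i\partial_tY_{12}=-\partial_x^2Y_{12}+4|q|^2Y_{12}-2q^2Y_{21},
$$
and the same equation with $(Y_{12},Y_{21})$ replaced by $(\overline{Y_{21}},\overline{Y_{12}})$. So $\mathcal LY=\frac12(Y_{12}-\overline{Y_{21}})$ solves (2.9).

Let $E_\pm$ be the projection onto $\phi_\pm$ along $\phi_\mp$ at $(y,0)$. For a traceless matrix $\mathbf f$ we split $\mathcal T\mathbf f\mathcal T^{-1}=(P_++P_-+P_0)\mathbf f$, where
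$$
P_\pm\mathbf f=\mathcal TE_\pm\mathbf fE_\mp\mathcal T^{-1},\qquad P_0\mathbf f=\tfrac12\operatorname{tr}\big(D(y,0)\mathbf f\big)D(x,t),\qquad D=Z\sigma_3Z^{-1}.
$$
Each part is analytic off the real axis and solves the two equations for $Y$. Their sum is entire.

We have $\|\mathcal TE_\pm\|=|\phi_\pm(x,t)||\phi_\mp(y,0)|$. The product of these two norms is $\varpi$, and the sum of the two matrices is $\mathcal T$. Hence
$$
\|P_\pm\|\lesssim|\phi_\pm(x,t)|^2|\phi_\mp(y,0)|^2\lesssim\|\mathcal T\|^2+\varpi,\qquad\|P_0\|\lesssim\varpi. \tag{2.10}
$$
Since $J_\pm(y_\lambda,0)\le3$, this implies
$$
\int_{-\infty}^{y_\lambda}\|P_+\|\,dy+\int_{y_\lambda}^\infty\|P_-\|\,dy\lesssim\frac{\gamma(\lambda)}s. \tag{2.11}
$$
By conjugation symmetry, all these norms are the same at $\bar\lambda$.

Fix an integer $n\ge1$. For $K\ge2$ let
$$
\chi(\lambda)=1-(1-e^{-\lambda^2/K^2})^n .
$$
Then $\chi=1+O(\lambda^{2n})$ at $0$, and $|\chi|\lesssim e^{-\mu^2/K^2}$ for $|s|\le K$. We write $\oint$ for the integral over the positively oriented boundary of a strip $|s|\le s_*$, where $0<s_*\le K$. For fixed $x,y,t$, the matrix $\mathcal T$ grows at most exponentially in such strips. So the integrals below converge and do not depend on $s_*$.

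**Lemma 2.4.** *The kernel $G=\oint\chi\,(P_++1_{y>x}P_0)\,d\lambda$ satisfies*
$$
\int_{\mathbb R}\|G\|\,dy\lesssim K^2(1+t)\log^3(2+t).
$$

*Proof.* Choose $\eta=2^{-J}$ with $\frac14<\eta(1+t)\le\frac12$. For $s=\eta,2\eta,\dots,\frac12$, tile the strip $s\le\operatorname{Im}\lambda\le2s$ by dyadic squares of side $s$. To each square, and to its mirror image, attach the point $y_\lambda$, where $\lambda$ is the midpoint of its lower side. Tile $|\operatorname{Im}\lambda|\le\eta$ by boxes of width $\eta$, and attach to each box the point of the square above it. Let $y_*$ denote the point attached to a tile.

Start with $s_*=1$. Apply Cauchy's theorem to $\chi(P_++1_{y>y_*}P_0)$ in each square and to $\chi1_{y>y_*}(P_++P_-+P_0)$ in each box. Then $G$ is the sum, up to signs, of the integrals of $\chi$ times the following terms:

- (a) $1_{y<y_*}P_+-1_{y>y_*}P_-$, over the horizontal sides of the boxes;
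- (b) $(1_{y>y_*}-1_{y>y_*'})(P_++P_-+P_0)$, over the common sides of adjacent boxes;
- (c) $(1_{y>y_*}-1_{y>y_*'})P_0$, over the common sides of adjacent squares;
- (d) $(1_{y>y_*}-1_{y>x})P_0$, over the lines $\operatorname{Im}\lambda=\pm1$.

We estimate their $L^1(dy)$ norms on a unit interval of $\mu$. By Lemma 2.3(iii), the values of $\gamma$ on any one square are comparable. Write $L=\log(2+t)$.

In (a), use (2.11) at $y_\lambda$. Between $y_\lambda$ and $y_*$, use (2.10) and Lemma 2.3(i), (ii). The result is $O((1+t)L^2)$.

In (b), each side contributes $O(\gamma)$ by Lemma 2.3(ii). The sum is $\lesssim\eta^{-1}\int\gamma\,d\mu\lesssim(1+t)L$.

In (c), each of the $J\lesssim L$ levels contributes $O((1+t)L^2)$ by Lemma 2.3(i), (iii).

In (d), $\varpi\lesssim1$ and $|y_*-x|\lesssim(1+|\mu|)t$.

Summing over unit intervals with the weight $|\chi|$ proves the lemma. ∎

**Lemma 2.5.** *For every $\alpha>0$ there is an $N$ such that, if $1\le\ell\le R$ and $\|q(t)\|_{C^N}\le1$ on $[0,R]$, then*
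$$
\|S(t,0)f\|_\infty\lesssim R^\alpha(1+t)\|f\|_{C^N},\qquad 0\le t\le R.
$$

*Proof. Step 1: an approximate solution.* Let $\mathbf f=\begin{pmatrix}0&f\\ \bar f&0\end{pmatrix}$. Let $\theta$ be a smooth real function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define the periodic function
$$
w(x,t)=\frac1\pi\int_{\mathbb R}\mathcal L\oint\chi\,\big(P_++\theta(y-x)P_0\big)\mathbf f(y)\,d\lambda\,dy .
$$

The matrix $D=\sigma_3+O(1/\lambda)$ is regular. So the off-diagonal entries of $P_0\mathbf f$ have an expansion starting at $\lambda^{-2}$, which is the same in both half-planes. Now
$$
\oint\chi\lambda^{-1}d\lambda=2\pi i,\qquad\oint\chi\lambda^{-j}d\lambda=0\quad(2\le j\le n). \tag{2.12}
$$
Taking $s_*=K$, we find that $\mathcal L\oint\chi P_0\mathbf f\,d\lambda$ and its first three $x$-derivatives are $O(K^{-n}\|f\|_\infty)$. Lemma 2.4 then gives
$$
\|w(t)\|_\infty\lesssim K^2(1+t)\log^3(2+t)\|f\|_\infty. \tag{2.13}
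$$
By Fubini's theorem, $w$ solves (2.9) in the sense of distributions, up to a residual $\mathcal E$. The residual comes only from derivatives of $\theta$, which are supported in $|y-x|\le1$. Hence $\|\mathcal E\|_{C^1}\lesssim K^{-n}\|f\|_\infty$.

At $t=0$ we may replace $\theta$ by $1_{y>x}$, with an error of the same size. Since $P_++P_-+P_0$ is entire, what remains is $\pi^{-1}\mathcal L\oint\chi Y\,d\lambda$, where
$$
Y=\int_{y<x}P_+\mathbf f\,dy-\int_{y>x}P_-\mathbf f\,dy .
$$
The matrix $Z^{-1}YZ$ is off-diagonal. In both half-planes its entries are the bounded solutions of
$$
g_x=\mp(2i\lambda-qr+\bar q\tilde r)g+(Z^{-1}\mathbf fZ)_{jl},
$$
with the upper sign for $jl=12$ and the lower sign for $jl=21$. So $Y$ is regular, with leading term $\sigma_3\mathbf f/2i\lambda$. By (2.12),
$$
\|w(0)-f\|_{C^1}+\|\mathcal E(t)\|_{C^1}\lesssim K^{-n}\|f\|_{C^{n+2}}. \tag{2.14}
$$
The same construction works from any initial time and, by time reversal, backwards.

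*Step 2: a rough bound.* Let $M_0$, $M_1$, $M_2$ be the suprema over $t,t'\in[0,R]$ of the norm of $S(t,t')$ on $L^2$, on $H^1$, and from $H^1$ to $L^2$. They are finite by Gronwall's inequality.

For solutions of (2.9),
$$
\frac d{dt}\int\big(|v_x|^2+4|q|^2|v|^2+2\operatorname{Re}(\bar q^2v^2)\big)dx=O(\|v\|^2).
$$
Hence $M_1\lesssim R^{1/2}(1+M_2)$. The form $\operatorname{Im}\int\bar vv'\,dx$ is conserved for any two solutions. By duality, $M_1$ also bounds $S$ on $H^{-1}$, and interpolation gives $M_0\lesssim M_1$.

Let $\|f\|_{H^1}=1$ and split $f$ at frequency $R$. The high part contributes at most $M_0/R$ to $\|Sf\|$. To the low part apply (2.13), (2.14) and Duhamel's formula, with $K=R^2$ and $n=5$. We obtain $M_2\lesssim R^6+M_0/R$. Therefore $M_1\lesssim R^7$ for large $R$. For bounded $R$ this bound is trivial.

*Step 3.* Take $K=2R^{\alpha/3}$ and $n\ge27/\alpha$. Then
$$
\|S(t,0)f-w(t)\|_{H^1}\lesssim M_1R^{3/2}K^{-n}\|f\|_{C^{n+2}}\lesssim\|f\|_{C^{n+2}},
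$$
and (2.13) finishes the proof. ∎

*Proof of (2.4).* By (2.3) we may assume $B=1$. Consider the solutions that start on the segment from $u$ to $u'$. By Lemma 2.1, any prescribed number of their derivatives is bounded by $\Lambda=CR^\alpha$. After the scaling (2.3), Lemma 2.5 applies with $\Lambda^2R$ in place of $R$. It bounds the derivative of $\Phi_t$ along the segment by $C(\Lambda^2R)^\alpha(1+\Lambda^2t)\|u-u'\|_{C^N}$. Choose $\alpha$ small and integrate. ∎

## 3. Numerical approximation

### 3.1 Time-splitting spectral method

Let $h=(b-a)/M$ with $M$ even, and let $t_n=nk$. A time step is a fixed composition, over real multiples of $k$, of the exact flows of
$$
i\varepsilon\psi_t=-\frac{\varepsilon^2}2\psi_{xx}\qquad\text{and}\qquad i\varepsilon\psi_t=\kappa|\psi|^2\psi .
$$
The first flow acts on the trigonometric interpolant and the second on the grid values. No filter or dealiasing is used. We assume that the composition has classical order $p\ge1$. The TSSP of [1] is the Strang splitting, with $p=2$, and the compositions of [16] give every even $p$. The starting vector consists of the grid values of $\psi(0)$.

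**Theorem 3.1.** *Let $0<\delta\le1$ and $\sigma\ge1$. There is an $N$ such that, for every $B$, there are constants $C$ and $R_0$ with the following property. If $\|\psi(0)\|_{N,\varepsilon}\le B$, $R\ge R_0$ and*
$$
h\le\varepsilon R^{-\delta},\qquad R^{2+\delta}\Big(\frac k\varepsilon\Big)^p\le1,\qquad R^{1+\delta}\Big(\frac{\varepsilon k}{h^2}\Big)^p\le1, \tag{3.1}
$$
*then, for all $t_n\le T$,*
$$
\Big(\frac1M\sum_{j}|\psi_j^n-\psi(x_j,t_n)|^2\Big)^{1/2}\le C\Big[R^{2+\delta}\Big(\frac k\varepsilon\Big)^p+\Big(\frac h\varepsilon\Big)^\sigma\Big].
$$
*If also $h\ge\varepsilon/R$, the same bound holds in the maximum norm. The constants do not depend on $\varepsilon$, $T$ or $b-a$.*

Theorem 2.1 alone does not give this result, because it loses derivatives and aliasing destroys smoothness at the grid scale. We therefore split the numerical solution into a smooth part and a very small remainder, and control the remainder by an adiabatic invariant.

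### 3.2 Preparations

We use the variables of (2.2), with time step $\tau$ and largest grid frequency $\Xi$. By Lemma 2.1 and the scaling (2.3) with $\Lambda=CR^\alpha$, we may assume $\|q(t)\|_{C^m}\le1$ for all $t$, for any prescribed $m$. Take $\alpha$ small, and rename $\Lambda^2R$ as $R$ and $\delta/2$ as $\delta$. The conditions (3.1) then give
$$
\Xi\ge R^\delta,\qquad R^{2+\delta}\tau^p\le1,\qquad R^{1+\delta}(\tau\Xi^2)^p\le1. \tag{3.2}
$$
It suffices to bound the error by $C(R^{2+\delta}\tau^p+\Xi^{-\sigma})$ for arbitrary $\sigma$.

Put $K=R^{\delta/(4p+10)}\le\Xi^{1/2}$, and fix $n_1$ with $K^{-2n_1}\le R^{-2}$. The letter $\beta$ denotes a factor $CR^{c/m}$, with $c$ independent of $m$. It may change from line to line. We choose $m$ large and then $R$ large, so that $\beta$ is smaller than any given positive power of $R$. A *fixed* index $j$ is one that does not depend on $m$.

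**Conserved quantities.** The integral of $-i\lambda+qr$ over a period is a Floquet exponent, so it is conserved. By (2.7), its coefficient of order $\lambda^{-2m-1}$ gives a conserved functional
$$
H_m(u)=\|\partial_x^mu\|^2+\int(\text{monomials of degree }2d\ge4\text{ with }2(m+1-d)\text{ derivatives})\,dx .
$$
Integration by parts and the Gagliardo–Nirenberg inequality show that, for $\|u\|_\infty\le4$,
$$
\begin{aligned}
\big|H_m(u)-\|\partial_x^mu\|^2\big|&\le\tfrac12\|\partial_x^mu\|^2+C\ell,\\
|DH_m(u)v|&\lesssim\|u\|_{H^m}\|v\|_{H^m}+\|u\|_{H^m}^2\|v\|_\infty .
\end{aligned} \tag{3.3}
$$

**Grid operators.** Let $I$ denote trigonometric interpolation, $P$ the projection onto frequencies $|\xi|\le K$, and $\mathbf A$ the grid operator $-\partial_x^2$. The matrix $\mathbf A$ is real, symmetric and nonnegative. Its entries decay quadratically away from the diagonal, so its norm is $O(\Xi^2)$ on $l^\infty$ as well as on $l^2$. For grid functions $z$ and smooth functions $v$ we use the standard bounds
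$$
\|z\|_\infty\lesssim\Xi^{1/2}\|z\|,\qquad\|Iv\|\lesssim\|v\|+\Xi^{-1}\|v_x\|,\qquad\|\mathbf AIv+Iv_{xx}\|\lesssim\Xi^{2-m}\|v\|_{H^m}. \tag{3.4}
$$

For a solution $u(t)$ of (2.2), let $\mathbf V$ and $\mathbf W$ be the diagonal matrices of the grid values of $4|u|^2$ and $2u^2$. Consider
$$
iz'=(\mathbf A_*+\mathbf V)z+\mathbf W\bar z,\qquad\mathbf A_*=\mathbf A+K^2P\ge K^2. \tag{3.5}
$$

**Lemma 3.1.** *For $\|u\|_{C^{2n_1}}\le\beta$ there is a real quadratic form $\mathcal Q(z;u)$ with $\frac12\|z\|^2\le\mathcal Q\le2\|z\|^2$ and*
$$
|\mathcal Q(z;u)-\mathcal Q(z;u')|\le\beta\|u-u'\|_{C^{2n_1}}\|z\|^2 .
$$
*Along solutions of (2.2) and (3.5), $|\frac d{dt}\mathcal Q|\le\beta R^{-2}\|z\|^2$.*

*Proof.* Starting from $\mathbf Z_0=0$, define symmetric matrices by
$$
\mathbf A_*\mathbf Z_{j+1}+\mathbf Z_{j+1}\mathbf A_*=i\mathbf Z_j'-\mathbf W-\mathbf V\mathbf Z_j-\mathbf Z_j\mathbf V-\mathbf Z_j\bar{\mathbf W}\mathbf Z_j .
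$$
Time derivatives of $u$ are expressed through (2.2) by space derivatives. The operator on the left has the inverse $\mathbf X\mapsto\int_0^\infty e^{-s\mathbf A_*}\mathbf Xe^{-s\mathbf A_*}ds$, of norm at most $1/2K^2$. By induction, $\mathbf Z_{j+1}-\mathbf Z_j$ and the required time derivatives are $O(\beta K^{-2j-2})$.

Thus $\mathbf Z=\mathbf Z_{n_1}$ is small and is a polynomial in $u$, $\bar u$ and their derivatives. With $\mathbf H=\mathbf A_*+\mathbf V$ it satisfies
$$
i\mathbf Z'=\mathbf H\mathbf Z+\mathbf Z\mathbf H+\mathbf W+\mathbf Z\bar{\mathbf W}\mathbf Z+O(\beta R^{-2}).
$$
Put $w=z-\mathbf Z\bar z$, $\mathbf B=\mathbf H+\mathbf Z\bar{\mathbf W}$ and $\mathbf G=1-\mathbf Z\bar{\mathbf Z}$. Substitution gives
$$
iw'=\mathbf Bw+O(\beta R^{-2}\|z\|),\qquad i\mathbf G'=\mathbf B\mathbf G-\mathbf G\mathbf B^*+O(\beta R^{-2}).
$$
In the derivative of $\mathcal Q=\langle\mathbf G^{-1}w,w\rangle$, the terms containing $\mathbf B$ cancel. The other assertions follow from the properties of $\mathbf Z$. ∎

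### 3.3 Proof of Theorem 3.1

Let $\Psi^h$ be the fully discrete step and $\Psi$ the same splitting without spatial discretization. We write the numerical solution as
$$
u^n=Iq^n+z^n,\qquad q^0=q(0),\quad z^0=0,
$$
where the smooth functions $q^n$ are defined in (3.10) below. We prove by induction that
$$
\|q^n\|_\infty\le2,\qquad|H_m(q^n)-H_m(q^0)|\le R,\qquad\|z^n\|\le\zeta, \tag{3.6}
$$
where
$$
\zeta=R^{3/2}\big(\tau^pK^{2p+3-m}+\Xi^{3-m}\big).
$$

Assume (3.6) up to step $n$. By (3.3), $\|q^n\|_{H^m}\lesssim R^{1/2}$. Interpolation gives $\|q^n\|_{C^j}\le\beta$ for fixed $j$. Since $\tau\beta\ll1$, a continuity argument gives the same bounds for $u(t)=\Phi_tq^n$, $0\le t\le\tau$, with $\|u(t)\|_\infty\le3$. Also $\|z^n\|_\infty\lesssim R^{-2}$, by (3.2) and (3.4).

*Step 1: local errors.* Let $d^n=\Psi q^n-\Phi_\tau q^n$. Its Taylor coefficients in $\tau$ vanish through order $p$, and the next derivative costs $2p+2$ space derivatives.

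The free flow is unitary on Sobolev spaces. For bounded times it also maps $C^{j+2}$ to $C^j$, since $e^{-it\xi^2}/(1+\xi^2)$ belongs to $H^1(\mathbb R)$ and so has an integrable kernel. All stages of $\Psi q^n$ therefore stay within $\tau\beta$ of $q^n$ in the maximum norm, and their $\tau$-derivatives of order at most $p+1$ are $O(\beta)$ in $C^j$. Moser's inequalities, which are linear in the highest norm, now give
$$
\|d^n\|_{C^j}\le\beta\tau^{p+1},\qquad\|d^n\|_{H^{m-2p-2}}\le\beta\tau^{p+1}R^{1/2}. \tag{3.7}
$$

The nonlinear substeps commute with $I$. Applying (3.4) in the linear substeps gives
$$
\|\Psi^hIq^n-I\Psi q^n\|\lesssim\tau\,\Xi^{2-m}R^{1/2}. \tag{3.8}
$$
The same bound holds for $\Phi_t^hIq^n-Iu(t)$, where $\Phi^h$ is the flow of $iv'=\mathbf Av+2|v|^2v$.

After rescaling time by $\Xi^2$, this grid equation has a bounded linear part and a nonlinearity with coefficient $\Xi^{-2}$. The step becomes $\tau\Xi^2\le1$, and the splitting is exact when that coefficient vanishes. By Taylor's formula, $\Psi^h-\Phi^h_\tau$ therefore has $l^2$-Lipschitz constant $O(\tau(\tau\Xi^2)^p)$ on bounded subsets of $l^\infty$. Together with (3.2) and the bound for $\|z^n\|_\infty$, this yields
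$$
\Psi^h(Iq^n+z^n)-\Psi^hIq^n=S^h(\tau,0)z^n+O(\tau R^{-1}\|z^n\|). \tag{3.9}
$$
Here $S^h$ is the propagator of $iv'=(\mathbf A+\mathbf V)v+\mathbf W\bar v$ along $u(t)$.

*Step 2: the decomposition.* Let $z(t)$ solve (3.5) with $z(0)=z^n$, and let $S$ be the propagator of (2.9) along $u(t)$. Define
$$
g^n=\int_0^\tau S(\tau,t)\,iK^2Pz(t)\,dt,\qquad e^n=Pd^n+g^n,\qquad q^{n+1}=\Phi_\tau q^n+e^n. \tag{3.10}
$$
Moser's inequality and $\beta KR^{1/2}\le K^m$ give
$$
\|g^n\|_{H^m}\lesssim\tau K^{m+2}\|z^n\|,\qquad\|g^n\|_{C^j}\le\beta\tau K^{j+3}\|z^n\|.
$$
By Duhamel's formula, $S^h(\tau,0)z^n-z(\tau)$ is the integral in (3.10) with $S^h$ in place of $S$. By (3.4), it differs from $Ig^n$ by
$$
O(\tau\Xi^{2-m}K^{m+2}\|z^n\|)=O(\tau R^{-1}\|z^n\|).
$$

The part $I(1-P)d^n$ of the local error goes into $z^{n+1}$. Its norm is at most $\beta\tau^{p+1}R^{1/2}K^{2p+2-m}$. Combining this with (3.8) and (3.9), we obtain
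$$
\|z^{n+1}-z(\tau)\|\lesssim\frac\tau R\Big(\|z^n\|+\frac{\beta\zeta}K\Big). \tag{3.11}
$$
From (3.7) and the definition of $\zeta$ we also get, for fixed $j$,
$$
\|e^n\|_{C^j}\le\beta\tau\big(\tau^p+\Xi^{-m/2}\big), \tag{3.12}
$$
and
$$
\|e^n\|_{H^m}\le\beta\tau R^{-1/2}\big(R^2\tau^pK^{2p+5}+R^2K^{m+2}\Xi^{3-m}\big)\le\beta\tau R^{-1/2-\delta/2}. \tag{3.13}
$$

*Step 3: closing the induction.* There are at most $R/\tau$ steps. By Lemma 3.1, (3.11) and (3.12),
$$
\mathcal Q(z^{n+1};q^{n+1})^{1/2}\le\Big(1+\frac{C\tau}R\Big)\mathcal Q(z^n;q^n)^{1/2}+\frac\tau R\,\frac{\beta\zeta}K .
$$
Hence $\|z^{n+1}\|\le\beta\zeta/K\le\zeta$.

The functional $H_m$ changes only through the corrections $e^l$. By (3.3), (3.12) and (3.13),
$$
|H_m(q^{n+1})-H_m(q^0)|\lesssim\sum_{l\le n}\big(R^{1/2}\|e^l\|_{H^m}+R\|e^l\|_\infty\big)\le\beta R^{1-\delta/2}.
$$
This is at most $R$ for large $R$.

Finally we use the telescoping identity
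$$
q^{n+1}-q((n+1)\tau)=\sum_{l\le n}\big[\Phi_{(n-l)\tau}(\Phi_\tau q^l+e^l)-\Phi_{(n-l)\tau}(\Phi_\tau q^l)\big].
$$
Apply (2.4) with $\delta/2$ and $B=\beta$. The number of derivatives required there does not depend on $m$, so (3.12) gives
$$
\|q^{n+1}-q((n+1)\tau)\|_\infty\le\beta R^{2+\delta/2}\big(\tau^p+\Xi^{-m/2}\big). \tag{3.14}
$$
By (3.2) this is less than $1$, and (3.6) holds at step $n+1$.

The theorem follows from (3.14) and $\zeta\le\tau^p+\Xi^{-m/2}$. If $h\ge\varepsilon/R$, then $\Xi\lesssim R$, and $\|z^n\|_\infty\lesssim\Xi^{1/2}\zeta$ obeys the same bound. ∎

## 4. Examples and discussion

**Example 1 (meshing strategy).** Fix $T$, the interval and $0<\delta\le1/2p$. Choose
$$
\tfrac12\varepsilon R^{-\delta}\le h\le\varepsilon R^{-\delta},\qquad k=\varepsilon R^{-(2+2\delta)/p}.
$$
Then (3.1) holds for small $\varepsilon$, and the error of the wave function is $O(\varepsilon^\delta)$ in the maximum norm. By Lemma 2.1, the density also converges in the maximum norm. The resulting strategies are as follows.

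| Splitting | Mesh size | Time step |
|---|---|---|
| Strang (TSSP) | $\varepsilon^{1+\delta}$ | $\varepsilon^{2+\delta}$ |
| Order 4 | $\varepsilon^{1+\delta}$ | $\varepsilon^{3/2+\delta/2}$ |
| Order $p$ | $\varepsilon^{1+\delta}$ | $\varepsilon^{1+(2+2\delta)/p}$ |

For large $p$ both exponents are arbitrarily close to the value $1$ observed in [1]. The exponent for $h$ cannot be taken below $1$, since the grid has to resolve the wavelength $\varepsilon$.

**Example 2 (plane waves).** For $\psi=Ae^{-i\kappa A^2t/\varepsilon}$ we have $|\partial_A\psi|\ge2\kappa A^2t/\varepsilon$. So Theorem 2.1 is sharp up to the factor $R^\delta$. For $\kappa<0$ these waves are modulationally unstable, with growth $e^{ct/\varepsilon}$, and the theorem is false.

The power $R^2$ in Theorem 3.1 agrees with the quadratic error growth that Feng and Wu [8] show to be attained by certain finite-gap solutions. The last condition in (3.1) excludes the resonance instabilities of split-step methods [17].

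Our results have two limitations. First, the proof relies on the Lax pair, so it covers neither the harmonic trap used in the tests of [1] nor higher dimensions. In two and three dimensions, exponential error growth does occur [8]. Second, we estimate the wave function itself. Whether the Strang splitting gives the correct density after caustics with $k=O(\varepsilon)$ is not decided here.

## 5. Summary

We analyzed the one-dimensional defocusing GPE without confinement for arbitrary times in the semiclassical regime. The flow has Lipschitz constant $R^\delta(1+t/\varepsilon)$, which is optimal up to $R^\delta$. The unfiltered time-splitting spectral method of order $p$ has error $O(R^{2+\delta}(k/\varepsilon)^p)$ plus a spectrally small term. This gives polynomial meshing strategies for the nonlinear wave function beyond caustics, and they approach $h,k=O(\varepsilon)$ as the order increases.
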